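\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}
\usepackage{hyperref}
\providecommand{\F}{\mathbb{F}}
\providecommand{\abs}[1]{\left|#1\right|}
\providecommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\providecommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\poly}{poly}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{List decoding subspace codes from many insertions\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
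\maketitle
\thispagestyle{empty}
\begin{abstract}
Guruswami, Narayanan and Wang list decode $\ell$-dimensional subspace codes from $t$ insertions and $r$ deletions when $t<s(\ell-r-k+1)$, with list size $q^{s-1}$ and polynomially small rate. Later codes have constant rate, but their decoders are efficient only for bounded $s$. We give a Monte Carlo construction in $\F_q^{\ell+m}$, over any finite field, that has $q^{km}$ codewords and list size $s$ whenever $s\ge 1/\eps$ and $t\le s(\ell-r-k-2\eps\ell)$. This is optimal up to the $\eps$ term. Construction, encoding and decoding take time $\poly(\ell,m,\log q)$, and $s$ may grow polynomially with the packet length. When $\ell$ is slightly above $m^{1/3}$ or larger, we also decode $t=\Theta(m)$ insertions, at a rate that tends to capacity as either kind of noise becomes light.

The main tool is a random subspace-evasive set of rate $1-\eps$ in $\F_q^N$. It meets every affine subspace of dimension $d$ in $O(d/\eps)$ points, and these points can be found in polynomial time for $d$ up to nearly $\sqrt N$. Earlier intersection algorithms take time exponential in $d$.
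\end{abstract}
\end{titlepage}

\section{Introduction}

We study efficient list decoding of subspace codes when the channel adds many more dimensions than were sent. A subspace code is a set $\cC$ of $\ell$-dimensional subspaces of $\F_q^{\ell+m}$. One should picture $\ell$ packets, each with a header of $\ell$ symbols and a payload of $m$ symbols.
\smallskip

\noindent\textbf{Insertions and deletions.} A network that forwards random linear combinations of packets preserves the span of what it is given. K\"otter and Kschischang~\cite{KK} modelled a faulty network of this kind by the \emph{operator channel}, which removes up to $r$ dimensions from the transmitted space and adds up to $t$ foreign ones. Their codes (KK codes) have $q^{km}$ codewords and decode uniquely when $t+r\le \ell-k$. Unique decoding never tolerates $t\ge\ell$, although an adversary may well inject more packets than the sender does.
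\smallskip

\noindent\textbf{List decoding.} Allowing a list of answers removes this limit. Guruswami, Narayanan and Wang~\cite[Theorem 5]{GNW} constructed, for every $s$, a code with $q^k$ codewords that can be list decoded whenever
\begin{equation}\label{eq:gnw}
t<s(\ell-r-k+1).
\end{equation}
Their decoder returns an affine space of dimension $s-1$, so the list may have $q^{s-1}$ elements, and the rate is polynomially small. Under the same inequality the best one could hope for is about $q^{km}$ codewords and a list of size $s$ (Theorem~\ref{thm:limits}). A random code comes close to this~\cite[Theorem 1]{GNW}, but has no efficient decoder.
\smallskip

\noindent\textbf{The difficulty of large $s$.} A linear code of constant rate has lists of size $q^{\Omega(t/\ell)}$. Once $t/\ell$ is superlogarithmic, polynomial-time decoding thus requires a nonlinear code. The usual remedy is to draw messages from a \emph{subspace-evasive set}~\cite{PR,Gur}, that is, a set with few points in any low-dimensional affine subspace. This shortens the list, but it leaves the decoder with a system of nonlinear equations in at least $t/\ell$ unknowns. Solving that system quickly is the problem we address.

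\subsection{Previous work}

Mahdavifar and Vardy~\cite{MV10} gave the first list decoder for subspace codes, for insertions only. In~\cite{MV12} they used folding to handle deletions at constant rate, with lists exponential in the packet length. Guruswami and Xing~\cite{GX} obtained constant rate together with short lists, using Monte Carlo subcodes of KK codes whose evaluation points lie in a subfield. Guruswami, Wang and Xing~\cite{GWX} gave explicit linear subcodes that lose a factor $1-\eps$ in rate and confine the list to a space of dimension $O(s^2/\eps^2)$. Both works take $s$ and $\eps$ to be constants.

A random subset of $\F_q^N$ of rate $1-\eps$ meets each $d$-dimensional affine subspace in $O(d/\eps)$ points. Guruswami~\cite{Gur} showed that a set defined by a random low-degree polynomial does as well, but the intersection is found by trying all $q^d$ points of the subspace. The explicit sets of Dvir and Lovett~\cite{DL} have intersections of size $(d/\eps)^d$, computable in time polynomial in that bound. Recently Brakensiek et al.~\cite{BCC} gave explicit sets with intersection size $O(\min\{d\log(d/\eps),d^2\}/\eps)$ for constant $d$ and $\eps$. Precoding the codes of~\cite{GWX} with these sets gives list size $\poly(s/\eps)$, again for constant $s$.

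\subsection{Our contributions}

Our main result (Theorem~\ref{thm:main}) is a randomized construction of a code with $q^{km}$ codewords. For any $s\ge1/\eps$ it can be decoded with list size $s$ provided
\[ t\le s(\ell-r-k-2\eps\ell). \]
Thus it keeps the radius \eqref{eq:gnw}, up to the $\eps$ term, while attaining the optimal number of codewords and the optimal list size. The running time is a fixed polynomial in $\ell$, $m$ and $\log q$, whose exponent depends on neither $s$ nor $\eps$. The payload length needs to be
\[ m\ \ge\ C\Bigl(\frac{s\ell}{\eps^2}+\frac{s^2\log^3(s/\eps)}{\eps^3\ell}\Bigr) \]
for an absolute constant $C$. For example, with $\ell=\sqrt m$ and $t=m^{0.9}$ our lists have size $O(m^{0.4})$, where any linear code of constant rate has lists of size $q^{\Omega(m^{0.4})}$.

We then take $t=\tau m$ and $r=\rho\ell$. Here no code with polynomial lists can carry asymptotically more than $(1-\rho)(1-\tau)\ell m$ symbols. For $\ell\ge Cm^{1/3}\log m$, with $C$ now depending on the rate and the noise, we decode in polynomial time with lists of the optimal order $m/\ell$ (Theorem~\ref{thm:heavy}). The rate is positive whenever $\rho+\tau<1$, and it can be brought within $O(\min\{\tau^{1/2},\rho^{1/4}\})$ of the upper bound.

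Both results rest on a new evasive precode (Theorem~\ref{thm:precode} and Corollary~\ref{cor:evasive}). We view the message as an element $x$ of a large field and append short random linear sketches of the vectors $(1,x,\dots,x^{2^j})$ for $j=1,2,\dots$. The decoder keeps a small linear space that contains the $j$-th vector of every solution. Multiplying this space by itself doubles the degree and squares the dimension, and the next sketch brings the dimension back down. After logarithmically many rounds the degree exceeds the dimension. Linear algebra then yields a single univariate polynomial that vanishes on the whole list.

\subsection{Comparison with previous work}

To our knowledge, these are the first constant-rate subspace codes with a polynomial-time list decoder for superlogarithmic $t/\ell$. Even for constant $s\ge 1/\eps$, the list size $s$ improves on the bounds above. The price is that our construction is randomized, like that of~\cite{GX} and unlike those of~\cite{GNW,GWX}. One sample works against all received spaces, except with very small probability. Remark~\ref{rmk:explicit} explains what a derandomization would entail.

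Several ingredients are borrowed. The interpolation step (Lemma~\ref{lem:interp}) is essentially the decoder of~\cite{GX}, and Section~\ref{sec:heavy} uses the subspace designs introduced there. Sketches of low-degree polynomials give the evasive sets of~\cite{Gur}. Treating products of unknowns as new unknowns is the linearization method of cryptanalysis~\cite{KS}; Johnston, Lovitz and Vijayaraghavan~\cite{JLV} use it to intersect a fixed variety with a generic subspace. What we add is the alternation of linearization with sketching, which handles \emph{every} subspace and reaches high degree in polynomial time.

\section{Preliminaries}

Logarithms are to base $2$ unless a base is shown. We write $\gb{x}{y}$ for the number of $y$-dimensional subspaces of $\F_q^x$, and use the bounds $q^{y(x-y)}\le\gb{x}{y}<4q^{y(x-y)}$ (see~\cite{KK}).

We use Berlekamp's algorithm~\cite{Ber}, which finds the roots of a polynomial of degree $L$ over $\F_{q^b}$ in expected time $\poly(L,b,\log q)$. It has a deterministic version whose time is also polynomial in the characteristic. Root finding is the only step of our decoders that may use randomness, and ``polynomial time'' is meant in this sense.

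\subsection{Rate and lifting}

The \emph{payload rate} of a code $\cC$ of $\ell$-dimensional subspaces of $\F_q^{\ell+m}$ is $\log_q\abs{\cC}/(\ell m)$. The rate as defined in~\cite{GNW} is this quantity times $m/(\ell+m)$. Our codewords are \emph{lifts} of linear maps $M:\F_q^\ell\to\F_q^m$, namely the spaces
\[ V_M=\{(x,Mx)\mid x\in\F_q^\ell\}. \]

\subsection{The operator channel}

The following is equivalent to~\cite[Definition 3]{GNW}.

\begin{defn}[List decodability]
A subspace $T$ \emph{differs} from an $\ell$-dimensional subspace $V$ by at most $t$ insertions and $r$ deletions if
\[ \dim(V\cap T)\ge \ell-r\qquad\text{and}\qquad \dim T-\dim(V\cap T)\le t. \]
A code is \emph{$(t,r,L)$-list decodable} if, for every $T$, this holds for at most $L$ codewords $V$. A list decoder outputs the messages of these codewords, given a basis of $T$.
\end{defn}

Throughout, $a=\ell-r\ge1$. If $\dim T>a+t$, replace $T$ by any of its subspaces of dimension $a+t$. Each codeword in the list has $\dim(V\cap T)\ge\dim T-t$ before the replacement, and so meets the new space in dimension at least $a$. It is therefore enough to solve the following problem and then discard any extra answers:
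\begin{equation}\label{eq:problem}
\text{given $T$ with $\dim T\le a+t$, find all codewords $V$ with $\dim(V\cap T)\ge a$.}
\end{equation}
There are at most $q^{(a+t)(\ell+m)}$ such inputs $T$.

\section{Limits for the operator channel}

We record the bounds against which our codes should be measured. They are standard in kind: the first is the analogue of the generalized Singleton bound~\cite{ST}, the second is a volume bound (compare~\cite{Ding}), and the third refines~\cite[Remark 3]{GNW}.

\begin{thm}\label{thm:limits}
Let $\cC$ be a $(t,r,L)$-list decodable code of $\ell$-dimensional subspaces of $\F_q^{\ell+m}$, and let $1\le k\le a$.
\begin{enumerate}
\itemsep=0ex
\item If $\abs{\cC}\ge 4Lq^{(k-1)m}$, then $t<L(\ell-r-k+1)$.
\item If $t\le m$, then $\abs{\cC}\le 4Lq^{(\ell-r)(m-t)}$.
\item If $\cC$ is the set of lifts of a linear space of maps of dimension at least $km$, then $L\ge q^j$, where $j=\min\{m,\floor{t/(a-k+1)}\}$.
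\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix a subspace $F$ of dimension $m+k-1$. Every codeword contains a $(k-1)$-dimensional subspace of $F$, and $F$ has fewer than $4q^{(k-1)m}$ of these. Hence one of them, say $Z$, lies in $L+1$ codewords $V_0,\dots,V_L$. Choose $a$-dimensional spaces $A_i$ with $Z\subseteq A_i\subseteq V_i$, and let $T=\sum_iA_i$. Then $\dim T\le a+L(a-k+1)$. If $t\ge L(a-k+1)$, all $L+1$ codewords are in the list of $T$.

(2) A fixed codeword meets exactly $\gb{\ell}{a}\gb{m}{t}q^{rt}$ subspaces of dimension $a+t$ in dimension $a$. This is at least a $q^{-a(m-t)}/4$ fraction of all $\gb{\ell+m}{a+t}$ such subspaces. Now average over $T$.

(3) Fix $Z\subseteq A\subseteq\F_q^\ell$ of dimensions $k-1$ and $a$. The maps of the space that vanish on $Z$ form a subspace of dimension at least $m$. Take independent maps $M_1,\dots,M_j$ in it and let $T=A\times\sum_iM_i(A)$. Then $\dim T\le a+t$, and the lift of every map in the span of the $M_i$ meets $T$ in dimension at least $a$.
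\end{proof}

\section{An evasive precode and its inversion}\label{sec:precode}

In this section $\cH$ is a family of at most $q^B$ affine subspaces of $\F_q^N$, each of dimension at most $h$. We construct a map $\Enc:\F_q^b\to\F_q^N$ such that $\Enc^{-1}(H)$ is small and easy to compute for every $H\in\cH$. The construction uses only the numerical parameters of the family.

\subsection{Preliminaries}

All of our probability estimates come from one lemma.

\begin{lemma}\label{lem:random}
Let $\Pi$ be a uniformly random $\F_q$-linear map from a finite-dimensional space to $\F_q^w$. Let $X$ and $Y$ be fixed subspaces of its domain and of $\F_q^w$. For every integer $e\ge0$,
\[ \Pr\bigl[\dim(X\cap\Pi^{-1}(Y))\ge e\bigr]\le q^{-e(w-\dim X-\dim Y)}. \]
\end{lemma}
\begin{proof}
There are at most $q^{e\dim X}$ linearly independent $e$-tuples in $X$. The images of the vectors of one tuple are independent and uniform, so they all lie in $Y$ with probability $q^{-e(w-\dim Y)}$.
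\end{proof}

Identify $\F_q^b$ with the field $\F_{q^b}$. For $x$ in this field and $j\ge0$, put
\[ v_j(x)=(1,x,x^2,\dots,x^{2^j})\in\F_{q^b}^{\,2^j+1}. \]
For $j\ge1$ and $D=2^{j-1}$, define a bilinear map on vectors $y=(y_0,\dots,y_D)$ and $y'=(y'_0,\dots,y'_D)$ by
\[ \mu_j(y,y')=(y_0y'_0,\ y_1y'_0,\ \dots,\ y_Dy'_0,\ y_Dy'_1,\ \dots,\ y_Dy'_D). \]
It satisfies
\begin{equation}\label{eq:double}
\mu_j\bigl(v_{j-1}(x),v_{j-1}(x)\bigr)=v_j(x).
\end{equation}
Spans and dimensions in this section are always over $\F_q$.

\subsection{Code definition}

Write $\Gamma=N-h-b$ for the redundancy in excess of $h$. A part $S$ of it pays for efficient decoding, and the rest determines the list size $L$.

\begin{defn}\label{def:adm}
Let $C_0=3\cdot10^5$. Integers $N,b\ge1$ and $h,L\ge0$, together with reals $B$ and $S$, are \emph{admissible} if $0<S\le B$, $S<\Gamma$, and, with $\lambda=B/S$,
\[ S\ge C_0\,\lambda^2\log^3(2\lambda)\qquad\text{and}\qquad (L+1)(\Gamma-S)\ge B. \]
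\end{defn}

Fix admissible parameters. Let $J$ be the least positive integer with $2^J\ge5\lambda(J+2)$, and set
\[ \Delta=2^J,\qquad w=\floor{S/(J+2)},\qquad u=\Gamma-Jw. \]
The routine proof of the next lemma is in Appendix~\ref{app:params}.

\begin{lemma}\label{lem:params}
These choices satisfy $w\ge4\Delta^2$, \ $(\Delta+1)w/2\ge B+w$, \ $u\ge\Gamma-S+2w$, \ and $(J+2)q^{-w}\le q^{-S^{2/3}}$.
\end{lemma}

\begin{defn}[The precode]
Choose independent, uniformly random $\F_q$-linear maps
\[ \Pi_j:\F_{q^b}^{\,2^j+1}\to\F_q^{w}\quad(1\le j<J),\qquad \Pi_J:\F_{q^b}^{\,2^J+1}\to\F_q^{u},\qquad G:\F_q^{N-h-w}\to\F_q^N. \]
For $x\in\F_{q^b}$, let
\[ z(x)=\bigl(x,\ \Pi_1v_1(x),\ \dots,\ \Pi_Jv_J(x)\bigr)\qquad\text{and}\qquad \Enc(x)=Gz(x). \]
\end{defn}

The length of $z(x)$ is $b+(J-1)w+u=N-h-w$, as required. We number its blocks $0,1,\dots,J$. Since $\Delta\le\sqrt w\le\sqrt N$, the maps can be sampled and evaluated in time $\poly(N,\log q)$.

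\subsection{Inversion algorithm}

Let $L'=\min\{L,\Delta\}$. On input an affine subspace $H$, we proceed as follows.

\begin{enumerate}
\itemsep=0ex
\item Compute the affine space $Z=G^{-1}(H)$. If it is empty, return the empty list. If $\dim Z\ge\Delta$, abort. Let $Z_j$ be the projection of $Z$ to block $j$, and put
\[ \cK_0=\spn\{(1,x)\mid x\in Z_0\},\qquad Y_j=\spn Z_j\quad(1\le j\le J). \]
\item For $j=1,\dots,J$, compute
\[ X_j=\spn\{\mu_j(y,y')\mid y,y'\in\cK_{j-1}\},\qquad \cK_j=X_j\cap\Pi_j^{-1}(Y_j). \]
Abort if $j<J$ and $\dim\cK_j>\Delta$, or if $j=J$ and $\dim\cK_J>L'$.
\item Find a nonzero polynomial $P(X)=\sum_{i=0}^{L'}p_iX^i$ over $\F_{q^b}$ such that $\sum_{i=0}^{L'}p_iy_i=0$ for every $y\in\cK_J$.
\item Return the roots $x\in\F_{q^b}$ of $P$ for which $\Enc(x)\in H$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The algorithm runs in time $\poly(N,\log q)$. If it does not abort, it returns exactly $\Enc^{-1}(H)$, and this set has at most $L$ elements.
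\end{lemma}
\begin{proof}
By bilinearity, $X_j$ is spanned by the products of pairs of basis vectors of $\cK_{j-1}$, of which there are at most $\Delta^2$. Steps 1 and 2 are therefore linear algebra of polynomial size. In Step 3 it suffices to impose one equation for each vector in an $\F_q$-basis of $\cK_J$. That gives at most $L'$ homogeneous equations in $L'+1$ unknowns, so $P$ exists. The coordinates $y_0,\dots,y_{L'}$ are defined because $L'\le2^J$.

Suppose $\Enc(x)\in H$, so that $z(x)\in Z$. We claim that $v_j(x)\in\cK_j$ for all $j$. For $j=0$ this holds because $x\in Z_0$. If it holds for $j-1$, then $v_j(x)\in X_j$ by \eqref{eq:double}. Moreover $\Pi_jv_j(x)$ is block $j$ of $z(x)$, so it lies in $Y_j$. This proves the claim. Taking $y=v_J(x)$ in Step 3 gives $P(x)=0$, and $P$ has at most $L'$ roots.
\end{proof}

\begin{lemma}\label{lem:abort}
For a fixed $H$ of dimension at most $h$, the algorithm aborts with probability at most $(J+1)q^{-B-w}$.
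\end{lemma}
\begin{proof}
Let $H_0$ be the linear space parallel to $H$. If $Z$ is nonempty, it is a coset of $G^{-1}(H_0)$. By Lemmas~\ref{lem:random} and~\ref{lem:params}, Step 1 aborts with probability at most
\[ q^{-\Delta(N-(N-h-w)-h)}=q^{-\Delta w}\le q^{-B-w}. \]

Suppose that round $j$ of Step 2 is reached. Since $\dim Z\le\Delta-1$, the spaces $\cK_0$ and $Y_j$ have dimension at most $\Delta$. Hence $\dim\cK_{j-1}\le\Delta$ in every round, and
\[ \dim X_j+\dim Y_j\le\Delta^2+\Delta\le w/2. \]
The spaces $X_j$ and $Y_j$ are determined by $H$, $G$ and $\Pi_1,\dots,\Pi_{j-1}$. We condition on these and apply Lemma~\ref{lem:random} to $\Pi_j$.

For $j<J$, the round aborts with probability at most $q^{-(\Delta+1)w/2}\le q^{-B-w}$. For $j=J$, it aborts with probability at most $q^{-(L'+1)(u-w/2)}$. If $L'=\Delta$, the exponent is again large enough, as $u\ge w$. If $L'=L$, then
\[ (L+1)(u-w/2)\ \ge\ (L+1)(\Gamma-S)+w\ \ge\ B+w. \qedhere\]
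\end{proof}

The map $z$ is injective, and by Lemma~\ref{lem:random} the map $G$ is injective except with probability $q^{-w}$. A union bound over $\cH$ shows that everything succeeds except with probability $(J+2)q^{-w}$. We have proved the following.

\begin{thm}\label{thm:precode}
Let $N,b,h,L,B,S$ be admissible, and let $\cH$ be a family of at most $q^B$ affine subspaces of $\F_q^N$ of dimension at most $h$. With probability at least $1-q^{-S^{2/3}}$, the map $\Enc:\F_q^b\to\F_q^N$ is injective, and for every $H\in\cH$ the set $\Enc^{-1}(H)$ has at most $L$ elements and is computed from $H$ in time $\poly(N,\log q)$.
\end{thm}

Taking $\cH$ to be all subspaces of small dimension gives evasive sets.

\begin{cor}\label{cor:evasive}
Let $0<\eps\le1/2$ and $N\ge64C_0(d+1)^2\eps^{-3}\log^3(8(d+1)/\eps)$. In randomized time $\poly(N,\log q)$ one can construct an encoder for a set of $q^{\floor{(1-\eps)N}}$ points of $\F_q^N$ with the following property, except with probability $q^{-(\eps N/4)^{2/3}}$. Every affine subspace of dimension at most $d$ contains fewer than $2(d+1)/\eps$ of the points, and they can be listed in time $\poly(N,\log q)$.
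\end{cor}
\begin{proof}
Use $h=d$, $B=(d+1)N$, $b=\floor{(1-\eps)N}$, $S=\eps N/4$ and $L=\ceil{2(d+1)/\eps}-1$. Then $\lambda=4(d+1)/\eps$, and $\Gamma-S\ge\eps N/2$ because $d\le\eps N/4$. These parameters are admissible.
\end{proof}

\section{Precoded KK codes and their list decoding}

We now combine the precode with a linear decoder. All that we need from the latter is the following.

\begin{defn}
An \emph{$(N,h)$-filter} for $(\ell,m,t,r)$ consists of an injective linear map $f\mapsto M_f$, from $\F_q^N$ to the space of linear maps $\F_q^\ell\to\F_q^m$, and a deterministic polynomial-time algorithm. Given $T$ with $\dim T\le a+t$, the algorithm returns an affine subspace $H(T)\subseteq\F_q^N$, possibly empty, that has dimension at most $h$ and contains every $f$ with $\dim(V_{M_f}\cap T)\ge a$.
\end{defn}

\begin{lemma}\label{lem:reduce}
Take an $(N,h)$-filter for $(\ell,m,t,r)$. Let $B=(a+t)(\ell+m)$, and suppose that $N,b,h,L,B,S$ are admissible. With probability at least $1-q^{-S^{2/3}}$, the lifts of the maps $M_{\Enc(x)}$, for $x\in\F_q^b$, form a $(t,r,L)$-list decodable code with $q^b$ codewords that can be encoded and list decoded in time $\poly(\ell,m,\log q)$.
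\end{lemma}
\begin{proof}
The family of all spaces $H(T)$ has at most $q^B$ members and does not depend on $\Enc$. Apply Theorem~\ref{thm:precode} to it. Every message that solves \eqref{eq:problem} lies in $\Enc^{-1}(H(T))$.
\end{proof}

\subsection{Code definition}

Let $m=c\ell$, and identify $\F_q^\ell$ with $K=\F_{q^\ell}$ and $\F_q^m$ with $K^c$. Write $X^{[j]}=X^{q^j}$. A linearized polynomial is a $K$-linear combination of the $X^{[j]}$, and its $q$-degree is the largest $j$ that occurs. A nonzero one of $q$-degree less than $a$ cannot vanish on an $\F_q$-subspace of dimension $a$, since it has fewer than $q^a$ roots.

Fix $1\le\kappa\le a$. A vector $f\in\F_q^{\kappa m}$ is read as
\[ f(X)=\sum_{j=0}^{\kappa-1}f_jX^{[j]},\qquad f_j\in K^c, \]
with components $f^{(1)},\dots,f^{(c)}$, and $M_f$ is the map $x\mapsto f(x)$. Since $\kappa\le\ell$, the map $f\mapsto M_f$ is injective. The lifts of these maps form the KK code with evaluation points in a subfield.

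\subsection{List decoding algorithm}

\begin{lemma}[after~\cite{GX}]\label{lem:interp}
For every $t\ge0$, the map $f\mapsto M_f$ extends to a $(\kappa m,h)$-filter for $(\ell,m,t,r)$ with $h=\floor{\kappa\ell t/(a-\kappa+1)}$.
\end{lemma}
\begin{proof}
Put $D=a-\kappa+1$. If the projection of $T$ to the header $K$ has dimension less than $a$, no $f$ qualifies and we return the empty set. Otherwise let $I$ be the set of tuples $(A_0,A_1,\dots,A_c)$ of linearized polynomials, with $A_0$ of $q$-degree less than $a$ and the others of $q$-degree less than $D$, such that
\[ A_0(x)+A_1(y_1)+\dots+A_c(y_c)=0\qquad\text{for all }(x,y_1,\dots,y_c)\in T. \]
It is enough to impose this on a basis of $T$. So $I$ is a $K$-linear space of dimension at least $(a+cD)-(a+t)=cD-t$. Let $H(T)$ be the set of $f$ for which the polynomial identity
\begin{equation}\label{eq:identity}
A_0(X)+\sum_{i=1}^cA_i\bigl(f^{(i)}(X)\bigr)=0
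\end{equation}
holds for every tuple in $I$. Using a $K$-basis of $I$, this is a system of affine equations over $\F_q$ that we can solve in polynomial time.

The left side of \eqref{eq:identity} has $q$-degree at most $a-1$, and it vanishes on the headers of the vectors in $V_{M_f}\cap T$. Hence $H(T)$ contains every $f$ with $\dim(V_{M_f}\cap T)\ge a$.

It remains to bound the dimension. For $0\le j<D$, consider the tuples in $I$ in which $A_1,\dots,A_c$ have $q$-degree at most $j$. Let $I_j\subseteq K^c$ be the space of their vectors of coefficients of $X^{[j]}$ in $A_1,\dots,A_c$. A tuple with $A_1=\dots=A_c=0$ has $A_0=0$, by our assumption on the projection of $T$. Therefore $\sum_j\dim_KI_j=\dim_KI\ge cD-t$, and we can fix $j$ with $\dim_KI_j\ge c-t/D$.

Let $g\neq0$ be a difference of two elements of $H(T)$, and let $g_e\in K^c$ be its highest nonzero coefficient. Then $\sum_{i\ge1}A_i(g^{(i)}(X))=0$ for every tuple in $I$. Reading off the coefficient of $X^{[e+j]}$ shows that $g_e^{[j]}$, with the power taken coordinatewise, is orthogonal to $I_j$. So $g_e$ lies in a fixed $\F_q$-space of dimension at most $\ell t/D$. Summing over the $\kappa$ possible values of $e$ gives $\dim H(T)\le\kappa\ell t/D$.
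\end{proof}

The decoder is now complete: it computes $H(T)$ and then runs the inversion algorithm of Section~\ref{sec:precode}. Choosing the parameters gives our main result.

\begin{thm}[Main]\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $q$ be a prime power and $0<\eps<1$. Let $\ell,m,k\ge1$ and $t,r\ge0$ be integers with $\ell\mid m$ and $\ell-r-k>\eps\ell$. Put $\sigma=1+t/\ell$, and assume that
\begin{equation}\label{eq:length}
m\ \ge\ C\Bigl(\frac{\sigma\ell}{\eps^2}+\frac{\sigma^2\log^3(2\sigma/\eps)}{\eps^3\ell}\Bigr).
\end{equation}
A randomized algorithm constructs, with probability at least $1-q^{-(\eps\ell m/4)^{2/3}}$, a $(t,r,L)$-list decodable code of $q^{km}$ subspaces of dimension $\ell$ in $\F_q^{\ell+m}$, where
\[ L=\ceil{\frac{t+\ell-r}{\ell-r-k-\eps\ell}}-1. \]
Construction, encoding and list decoding all take time $\poly(\ell,m,\log q)$. In particular, for every integer $s\ge1/\eps$ the list size is at most $s$ provided
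\[ t\le s(\ell-r-k-2\eps\ell). \]
\end{thm}

\begin{proof}
Use the filter of Lemma~\ref{lem:interp} with $\kappa=a-\floor{\eps\ell/4}$. For large $C$, \eqref{eq:length} gives $m\ge16t/\eps^2$ and $m\ge4\ell/\eps$. Since $a-\kappa+1>\eps\ell/4$, we get
\[ N\ge(a-\eps\ell/4)m\qquad\text{and}\qquad h\le4\ell t/\eps\le\eps\ell m/4. \]
Take $b=km$, $S=\eps\ell m/4$ and $B=(a+t)(\ell+m)$. Write $\delta=a-k-\eps\ell$, so that $0<\delta<\ell$. Then
\[ \Gamma-S\ \ge\ (\delta+\eps\ell/4)m\ \ge\ \delta(1+\eps/4)m\ \ge\ \delta(\ell+m). \]
As $(L+1)\delta\ge a+t$, it follows that $(L+1)(\Gamma-S)\ge B$.

Next, $S\le am\le B\le2\sigma\ell m$, so $1\le\lambda\le8\sigma/\eps$. The remaining condition of Definition~\ref{def:adm} therefore holds once
\[ \ell m\ge256\,C_0\,\sigma^2\eps^{-3}\log^3(16\sigma/\eps), \]
and this follows from \eqref{eq:length}. Lemma~\ref{lem:reduce} now gives the code.

Finally, if $s\ge1/\eps$ and $t\le s(\delta-\eps\ell)$, then $t+a\le s\delta$, and so $L\le s$.
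\end{proof}

By part 1 of Theorem~\ref{thm:limits}, a code with $q^{km}$ codewords and list size $s\le q^m/4$ must satisfy \eqref{eq:gnw}. The last condition of Theorem~\ref{thm:main} is thus best possible apart from the term $2\eps\ell$.

\begin{rmk}
With $R=k/\ell$, the theorem gives list size $L$ whenever
\[ \frac t\ell+L\,\frac r\ell\ \le\ L-(L+1)(R+\eps). \]
For every $L$, this is an efficient version of the random coding bound~\cite[Theorem 1]{GNW}, in the sharper form suggested in the footnote to its proof. For $L<1/\eps$ it falls short of the limit \eqref{eq:gnw} by about $k$ insertions, beyond the $\eps$ term.
\end{rmk}

\begin{rmk}\label{rmk:explicit}
Evasive sets cannot be avoided here. Let $H$ be an affine space of maps, with base point $M_0$ and directions $M_1,\dots,M_d$, where $d\le t/\ell$. The lift of every map in $H$ lies in
\[ T=V_{M_0}+\Bigl(\{0\}\times\sum_{i\ge1}\operatorname{im}M_i\Bigr), \]
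which has dimension at most $\ell+t$. So the maps underlying any $(t,0,L)$-list decodable code of lifts form a set with at most $L$ points in each affine subspace of dimension $\floor{t/\ell}$, and a list decoder computes these intersections. An explicit version of Theorem~\ref{thm:main} would therefore extend the explicit sets of~\cite{BCC} from constant to polynomially large dimension.
\end{rmk}

\section{Tolerating a linear number of insertions}\label{sec:heavy}

We turn to $t=\tau m$ insertions and $r=\rho\ell$ deletions. By Lemma~\ref{lem:reduce}, the achievable number of message symbols is governed by $N-h$. The filter of Lemma~\ref{lem:interp} is close to optimal for small $\tau$, but wasteful for small $\rho$. In the latter case we split the header into blocks and confine the payload of each block to its own random subspace. These subspaces form a subspace design in the sense of~\cite{GX}, so a typical block sees few of the insertions.

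\begin{lemma}\label{lem:blocks}
Let $\gamma>0$ and $\tau\ge0$ satisfy $\tau+11\gamma<1$. Suppose that $m\ge\ell\ge2\gamma^{-4}$, $r\le\gamma^4\ell$ and $t\le\tau m$. In randomized polynomial time one can construct an $(N,h)$-filter for $(\ell,m,t,r)$ with $N\le am$ and $N-h\ge(1-\tau-11\gamma)\ell m$. The construction fails with probability at most $2\gamma^{-3}q^{-\gamma m}+q^{-m^2/2}$.
\end{lemma}

\begin{proof}
Set
\[ g=\ceil{\gamma^{-3}},\qquad \ell'=\floor{\ell/g},\qquad a'=\ell'-r,\qquad \kappa=a'-\floor{\gamma\ell'}, \]
and let $m'$ be the largest multiple of $\ell'$ that is at most $m-t-\gamma m$. We have $g\le2\gamma^{-3}\le\gamma\ell$ and $gr\le2\gamma\ell$, so $g\kappa\ge(1-4\gamma)\ell$. Also $\ell'\le\gamma m$, so $m'\ge(1-\tau-2\gamma)m$. In particular $\kappa$ and $m'$ are positive.

Write $\F_q^\ell=U_1\oplus\dots\oplus U_g\oplus U'$ with $\dim U_i=\ell'$, and choose independent random linear maps $\iota_1,\dots,\iota_g:\F_q^{m'}\to\F_q^m$. A message is a tuple $f=(f_1,\dots,f_g)$ of messages for the code of Lemma~\ref{lem:interp} with parameters $\ell',m',\kappa$. The map $M_f$ equals $\iota_i\circ M_{f_i}$ on $U_i$ and vanishes on $U'$. Thus $N=g\kappa m'$, and
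\[ (1-\tau-6\gamma)\ell m\le N\le am. \]
By Lemma~\ref{lem:random}, all the $\iota_i$ are injective except with probability $gq^{-\gamma m}$. In that case $f\mapsto M_f$ is injective.

We claim that, except with probability $q^{-m^2/2}$, every subspace $E\subseteq\F_q^m$ of dimension at most $t$ satisfies
\begin{equation}\label{eq:design}
\sum_{i=1}^g\dim\iota_i^{-1}(E)<4m/\gamma.
\end{equation}
Let $e=\ceil{4m/\gamma}$. If \eqref{eq:design} fails, there are integers $e_i\ge0$ with sum $e$ such that $\dim\iota_i^{-1}(E)\ge e_i$ for all $i$. For fixed $E$ and $(e_i)$, Lemma~\ref{lem:random} and independence bound the probability of this by $q^{-e(m-m'-t)}\le q^{-e\gamma m}$. There are at most $q^{m^2}$ choices of $E$ and at most $2^{e+g}$ choices of $(e_i)$. Since $\gamma m\ge2$ and $g\le m$, the total is at most $q^{m^2+m-e\gamma m/2}\le q^{-m^2/2}$.

Now let $T$ be given. If its projection to the header has dimension less than $a$, return the empty set. Otherwise $E=\{y\mid(0,y)\in T\}$ has dimension at most $t$. Define
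\[ T_i=\{(x,y)\in U_i\times\F_q^{m'}\mid(x,\iota_iy)\in T\},\qquad t_i=r+\dim\iota_i^{-1}(E), \]
so that $\dim T_i\le a'+t_i$. If $\dim(V_{M_f}\cap T)\ge a$, the space $\{x\mid(x,M_fx)\in T\}$ has codimension at most $r$ in $\F_q^\ell$. It meets $U_i$ in dimension at least $a'$, and hence the lift of $M_{f_i}$ meets $T_i$ in dimension at least $a'$.

Apply Lemma~\ref{lem:interp} to each $T_i$, with $t_i$ insertions, and return the product of the $g$ affine spaces. As $a'-\kappa+1>\gamma\ell'$, inequality \eqref{eq:design} bounds its dimension by
\[ \sum_{i=1}^g\frac{\ell't_i}{\gamma}\ \le\ \frac{\ell'}{\gamma}\Bigl(gr+\frac{4m}{\gamma}\Bigr)\ \le\ \gamma^3\ell^2+4\gamma\ell m\ \le\ 5\gamma\ell m. \qedhere\]
\end{proof}

Using the better of the two filters, we obtain the following.

\begin{thm}\label{thm:heavy}
Fix $\rho\ge0$ and $\tau>0$ with $\rho+\tau<1$, and fix
\[ 0<R<R^*:=\max\Bigl\{\bigl(\sqrt{1-\rho}-\sqrt\tau\bigr)^2,\ \ 1-\tau-11\rho^{1/4}\Bigr\}. \]
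There is a constant $C'$ such that the following holds for all $q$ and all $\ell\mid m$ with $m\ge2$ and $\ell\ge C'm^{1/3}\log m$. With probability at least $1-q^{-\sqrt m}$, a randomized algorithm constructs a code of $q^{\floor{R\ell m}}$ subspaces of dimension $\ell$ in $\F_q^{\ell+m}$ that is $(\floor{\tau m},\floor{\rho\ell},L)$-list decodable with $L\le C'm/\ell$. Construction, encoding and list decoding take time $\poly(\ell,m,\log q)$.
\end{thm}

\begin{proof}
Let $t=\floor{\tau m}$, $r=\floor{\rho\ell}$ and $\alpha=1-\rho$. We first find a filter with $N\le am$ and $N-h\ge(R+\eta)\ell m$, for some $\eta>0$ that depends only on $\rho,\tau,R$.

If $R<(\sqrt\alpha-\sqrt\tau)^2$, use Lemma~\ref{lem:interp} with $\kappa=a+1-\ceil{\sqrt{\alpha\tau}\,\ell}$. Then $(\alpha-\sqrt{\alpha\tau})\ell\le\kappa\le a$ and $h\le\kappa m\sqrt{\tau/\alpha}$, so
\[ N-h\ge\kappa m\bigl(1-\sqrt{\tau/\alpha}\bigr)\ge(\sqrt\alpha-\sqrt\tau)^2\ell m. \]
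Otherwise choose $\gamma>0$ with $\gamma^4\ge\rho$ and $R<1-\tau-11\gamma$, and use Lemma~\ref{lem:blocks}. It applies because $\ell\ge C'$ is large.

Take $b=\floor{R\ell m}$, $S=\eta\ell m/2$ and $B=(a+t)(\ell+m)$. Then $\Gamma\ge2S$ and $S\le N\le B\le4m^2$, so $1\le\lambda\le8m/(\eta\ell)$. Put $L=\ceil{\lambda}-1$. The parameters are admissible once $\ell\ge16/\eta$ and $\ell^3\ge128\,C_0\,\eta^{-3}m\log^3m$, which holds for large $C'$. Now apply Lemma~\ref{lem:reduce}, sampling $\Enc$ independently of the filter. Since $S\ge\eta C'm^{4/3}/2$, the failure probabilities add up to at most $q^{-\sqrt m}$ when $C'$ is large.
\end{proof}

\begin{rmk}
By part 2 of Theorem~\ref{thm:limits}, polynomial lists limit the payload rate to $(1-\rho)(1-\tau)+o(1)$. We have
\[ (1-\rho)(1-\tau)-R^*\le\min\{2\sqrt\tau,\ 11\rho^{1/4}\}, \]
and for $\rho=0$ the two rates coincide for every $\tau<1$. Part 1 of the same theorem, with $k=1$, shows that the list size must exceed $t/\ell$. So its order $m/\ell$ is optimal.
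\end{rmk}

\section{Open questions}

The ideal result would be an explicit code, efficiently decodable at payload rate $(1-\rho)(1-\tau)$ for all $\rho,\tau,\ell,m$. We have not proved this, and three gaps remain.
\begin{itemize}
\itemsep=0ex
\item Can Corollary~\ref{cor:evasive}, and with it Theorem~\ref{thm:main}, be made explicit when the dimension grows polynomially?
\item Can the intersection with an evasive set of constant rate be computed in polynomial time for $d\gg\sqrt N$? Our method stops there because a product space has dimension about $d^2$. This is the source of the second term in \eqref{eq:length} and of the condition on $\ell$ in Theorem~\ref{thm:heavy}.
\item Can capacity be approached efficiently when $\rho$ and $\tau$ are both bounded away from zero? For $\rho+\tau\ge1$ we know no efficient decoder at any positive rate.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:params}}\label{app:params}

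\begin{proof}
Write $\Lambda=\log(2\lambda)$. Since $\lambda\ge1$, we have $1\le\Lambda\le\lambda^2$. The integer $j=\ceil{8\Lambda}-2$ satisfies
\[ 2^j\ge64\lambda^8\ge45\lambda\Lambda\ge5\lambda(j+2), \]
so $J+2\le j+2\le9\Lambda$. Clearly $J\ge2$, and the minimality of $J$ gives $\Delta<10\lambda(J+1)<90\lambda\Lambda$. By admissibility,
\[ \frac{S}{J+2}\ \ge\ \frac{C_0\lambda^2\Lambda^3}{9\Lambda}\ \ge\ 4(90\lambda\Lambda)^2\ >\ 4\Delta^2. \]
As $4\Delta^2$ is an integer, $w\ge4\Delta^2$.

In particular $w\ge1$, so $w\ge S/(2(J+2))$. Together with $\Delta\ge5\lambda(J+2)$, this gives $\Delta w\ge5B/2$. Since $w\le S/2\le B/2$, we get
\[ (\Delta+1)w/2\ge5B/4+w/2\ge B+w. \]

The inequality $u=\Gamma-Jw\ge\Gamma-S+2w$ follows from $(J+2)w\le S$.

Finally, $J+2\le2\Delta\le w/2\le q^{w/2}$, so $(J+2)q^{-w}\le q^{-w/2}$. Admissibility gives $\Lambda\le(S/C_0)^{1/3}\le S^{1/3}/36$, and therefore $w/2\ge S/(36\Lambda)\ge S^{2/3}$.
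\end{proof}

\end{document}
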